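# A frequentist analysis of neutrino oscillation data beyond the likelihood-ratio ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study allowed regions with correct frequentist coverage in nonlinear fits such as that of solar neutrino rates. We first obtain regions whose coverage is guaranteed without any Monte Carlo calculation, and we determine their worst-case loss with respect to every exact construction. We then prove that the Feldman–Cousins regions can be strictly improved: there are regions with exactly the same coverage and a smaller expected area for *every* true value of the parameters. For a constant covariance matrix this holds in all two-parameter fits of four or more independent rates and, with one geometric exception, in fits of three rates. For a parameter-dependent covariance matrix it holds on any grid of true values when two best fits compete.

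## 1. INTRODUCTION

The interpretation of the solar neutrino deficit in terms of two-neutrino oscillations involves the parameters $\Delta m^2$ and $\tan^2\vartheta$. More generally, we consider $k$ parameters $\theta$ in a closed bounded box $\Theta$, and $n$ measured rates $y$. The predicted rates $R(\theta)$ are continuously differentiable, and the covariance matrix $V(\theta)$ is positive definite. Unless stated otherwise, $y$ is Gaussian.

The standard allowed regions at confidence level (CL) $\beta$ are obtained from

$$X^2(\theta)=\big(y-R(\theta)\big)^TV^{-1}(\theta)\big(y-R(\theta)\big)\tag{1}$$

by cutting $\Delta X^2=X^2-X^2_{\min}$ at a quantile of $\chi^2_k$. This is justified for linear $R$ and constant $V$, far from the edges of $\Theta$. Oscillation fits do not meet these conditions.

Garzelli and Giunti [1] found that the standard 90% CL solar regions have a coverage of about 86%. They calculated exact regions with Neyman's construction, using about $7\times10^8$ synthetic data sets, and found them much larger than the standard ones. Creminelli, Signorelli and Strumia [2] traced most of the enlargement to the reduction of the data to the best-fit point. They obtained smaller exact regions with the likelihood-ratio ordering of Feldman and Cousins (FC) [3], which is still the reference method.

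Later work has taken three directions. The simulation can be accelerated [4]. The maximized likelihood can be replaced by an averaged one, following Pratt [5]; this optimizes an average or worst-case size, but may lose at other true values [6,7]. Finally, simulation can be avoided through Markov's inequality [8], at the price of considerably larger regions.

We compare constructions as follows. Each tested point $\theta_0$ has an *acceptance region* in data space, and it is allowed when the data fall there. The probability of this event is the *coverage* if $\theta_0$ is true, and the *false coverage* if another value $\theta$ is true. The expected area of the allowed region, on any grid of tested points, is the sum of these probabilities times the cell areas [5]. Hence a construction with smaller false coverage everywhere has a smaller expected area for every true value, in any plotting variables.

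Throughout we fix $\theta_0$ and set

$$x=V(\theta_0)^{-1/2}\big(y-R(\theta_0)\big),\qquad v(\theta)=V(\theta_0)^{-1/2}\big(R(\theta)-R(\theta_0)\big).\tag{2}$$

If $\theta_0$ is true, $x$ has the standard Gaussian law $\gamma$. If $V$ is constant and $\theta$ is true, $x$ has density

$$L_v(x)=e^{x\cdot v-|v|^2/2},\qquad v=v(\theta),$$

with respect to $\gamma$. In that case we describe a possibly randomized acceptance region by a function $0\le\psi(x)\le1$, and write $a_\psi(v)=\int\psi L_v\,d\gamma$. Its coverage is $a_\psi(0)$. We denote the standard normal distribution function by $\Phi$, take $1/2<\beta<1$, and put $z=\Phi^{-1}(\beta)$.

In Section 2 we obtain regions with guaranteed confidence level that need no simulation. In Section 3 we obtain exact regions that improve on those of FC for all true values.

## 2. CONFIDENCE LEVELS WITHOUT MONTE CARLO

By *templates* we mean vectors $w$ in a bounded set, weighted by a probability distribution $\pi$. They may depend on $\theta_0$, but not on the data. We allow $\theta_0$ when

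$$S(\theta_0)\equiv2\ln B_\pi(x)\le z^2,\qquad B_\pi(x)=\int L_w(x)\,d\pi(w).\tag{3}$$

For templates of the form $v(\theta)$,

$$S(\theta_0)=X^2(\theta_0)+2\ln\int e^{-X^2(\theta)/2}\,d\pi ,$$

with $V$ frozen at $V(\theta_0)$. Thus $S$ is $\Delta X^2$ with the minimum replaced by an average.

**Result 1.** *For any $R(\theta)$, $V(\theta)$ and templates, the regions (3) have coverage at least $\beta$ at every true value. The constant $z^2$ cannot be lowered.*

This is an application of an inequality for convex functions due to van Handel and to Gozlan, Madiman, Roberto and Samson [9]. We have not found it used for confidence regions. In the testing literature the threshold $z^2$ appears under the assumption that $B_\pi$ is log-normal [10], as it is for a single template. We repeat the argument of Ref. [9], because we need an intermediate step.

*Proof.* If $\pi$ is concentrated at $0$, then $S=0$. Otherwise $f=\ln B_\pi$ is convex, real-analytic and non-constant. It is therefore unbounded above and has a continuous distribution.

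Ehrhard's inequality [11] states that, for convex sets $K_1,K_2$ and $0\le\lambda\le1$,

$$\Phi^{-1}\gamma\big(\lambda K_1+(1-\lambda)K_2\big)\ge\lambda\,\Phi^{-1}\gamma(K_1)+(1-\lambda)\,\Phi^{-1}\gamma(K_2).$$

Applied to the sublevel sets of $f$, it shows that $t\mapsto\Phi^{-1}\gamma\{f\le t\}$ is concave on $(\inf f,\infty)$. Its inverse $g$ is convex and increasing, and $f(x)$ is distributed as $g(\xi)$ with $\xi$ standard normal.

Bound $g$ from below by a tangent at $u$, with slope $s$. Since $B_\pi$ has mean one,

$$1=\mathrm E\,e^{g(\xi)}\ge e^{g(u)-su+s^2/2},\qquad\text{so that}\qquad g(u)\le u^2/2 .\tag{4}$$

Hence $g(\xi)>z^2/2$ implies $\xi>z$, which has probability $1-\beta$. Equality holds for a single template of length $z$. ∎

Put $H(t)=1-\Phi(\sqrt t)$ for $t>0$, and $H(t)=1$ otherwise. Then $H(S(\theta_0))$ is a valid $p$-value. Its supremum over $\theta_0$ is a valid goodness of fit that needs no surrogate for the true parameters. For that purpose the templates should include directions away from the model.

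The non-Gaussian errors of Ref. [1], which come from products of Gaussian fluxes and Gaussian cross sections, can also be treated. For fixed cross sections $\sigma$, the vector $x$ is Gaussian, with some mean $m_\sigma$ and covariance $\Sigma_\sigma$. The conditional mean of $B_\pi$ is

$$N_\sigma=\int\exp\!\big[m_\sigma\cdot w+\tfrac12w^T(\Sigma_\sigma-1)w\big]\,d\pi(w).$$

In conditionally standardized variables, $B_\pi/N_\sigma$ is again a mixture of the form (3). Therefore

$$P(S>t)\le\mathrm E_\sigma\,H(t-2\ln N_\sigma).\tag{5}$$

With one cross-section error per experiment, as in Ref. [1], a guaranteed cut follows from a three-dimensional integral.

A simple choice for $k=2$ is to distribute the templates uniformly in arc length along all branches of the contour $|v(\theta)|=r$, where $r^2=-2\ln(1-\beta)$. In a linear model this gives

$$B_\pi=e^{-r^2/2}I_0\big(r\sqrt{\Delta X^2}\big),$$

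with $I_0$ the modified Bessel function. Then (3) is a cut on $\Delta X^2$, and the area of the region is proportional to that cut. Table 1 shows that the excess area is 8.5% at 90% CL and 0.4% at $5\sigma$. With the same templates and the Markov threshold $B_\pi\le1/(1-\beta)$, the excesses are 95% and 19%.

| CL | 90% | 95% | 99% | 99.73% | $5\sigma$ |
|---|---|---|---|---|---|
| exact cut | 4.61 | 5.99 | 9.21 | 11.83 | 28.74 |
| cut from Eq. (3) | 5.00 | 6.32 | 9.46 | 12.04 | 28.85 |
| cut from Markov's inequality | 9.0 | 10.5 | 13.9 | 16.7 | 34.3 |
| $\eta$, Eq. (6) | 0.16 | 0.12 | 0.08 | 0.07 | 0.035 |

*Table 1. Cuts on $\Delta X^2$ in a linear two-parameter model, and the bound $\eta$, which applies also to nonlinear models. All entries are evaluations of closed formulas.*

The price of avoiding simulation is also bounded in nonlinear models. Define

$$\eta=\sup_{0<s\le z}\left[\Phi\!\left(\frac{z^2-s^2}{2s}\right)-\Phi(z-s)\right],\tag{6}$$

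and let $a_\pi(v)$ be the acceptance probability of the region (3).

**Result 2.** *Let $V$ be constant, and let $\psi$ be any acceptance region with coverage at least $\beta$, for example that of FC.*

*(a) For every $\pi$, $\int(a_\pi-a_\psi)\,d\pi\le\eta$. No smaller constant holds for all $\pi$ and $\psi$.*

*(b) There is a distribution $\pi$ on $M=v(\Theta)$ such that $a_\pi(v)\le a_\psi(v)+\eta$ simultaneously for all $v\in M$.*

*Proof.* (a) If $\pi$ is concentrated at $0$, the difference is at most $1-\beta$, which is the limit $s\to0$ in (6).

Otherwise, the Neyman–Pearson lemma shows that $\int a_\psi\,d\pi=\int\psi B_\pi\,d\gamma$ is smallest for the region $\{f\le g(z)\}$. Define $z'$ by $g(z')=z^2/2$. By (4), $z'\ge z$, and

$$\int(a_\pi-a_\psi)\,d\pi\le\int_z^{z'}e^{g(u)}\,d\Phi(u).$$

Let $s=z'-\sqrt{z'^2-z^2}$, so that $0<s\le z$ and $z'=(z^2+s^2)/2s$. The line $\ell(u)=su-s^2/2$ satisfies $\ell(z')=g(z')$. By (4) it also satisfies $\ell(s)\ge g(s)$. Convexity gives $g\le\ell$ on $[s,z']$, which contains $[z,z']$. The last integral is therefore at most

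$$\Phi(z'-s)-\Phi(z-s)\le\eta .$$

For a single template of length $s$ and the Neyman–Pearson region, the difference equals the bracket in (6). Hence the constant is sharp.

(b) Put $T=e^{z^2/2}$. The concave functional

$$\Psi(\pi)=\int\min(B_\pi,T)\,d\gamma-\int a_\psi\,d\pi$$

is weakly continuous on the compact set of distributions on $M$. Let $\pi$ maximize it. The set $\{B_\pi=T\}$ has measure zero, because $B_\pi$ is analytic and $T>1$. By dominated convergence, the right derivative of $\Psi$ along $(1-t)\pi+t\delta_v$ at $t=0$ is

$$a_\pi(v)-a_\psi(v)-\int(a_\pi-a_\psi)\,d\pi .$$

This cannot be positive, and (a) completes the proof. ∎

The weights in (b) depend on $\psi$, and in general they must be found numerically. An error in the weights affects only the size of the regions, never the validity of Result 1.

## 3. EXACT ALLOWED REGIONS

We now require the coverage to equal $\beta$. Consider first a constant $V$. The FC acceptance region is

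$$A=\{x:\ 2x\cdot v-|v|^2\le c\ \text{ for all }v\in M\},\qquad\gamma(A)=\beta .\tag{7}$$

We assume $c>0$, which excludes only the case in which $\theta_0$ is itself the best fit with probability at least $\beta$.

Let $E$ be the linear span of $M$ and $d$ its dimension. Let $\Gamma=\{tv:t\ge0,\ v\in M\}$ be the cone over $M$, and $C$ its convex hull. Components of $x$ orthogonal to $E$ carry no information, so we work in $E$.

**Result 3.** *Suppose that either*

*(a) $d\ge k+2$, or*

*(b) $d=k+1$, $R$ is real-analytic inside $\Theta$, and either $C=E$ or $\Gamma$ omits an interior point of $C$.*

*Then there is a convex acceptance region $A^*$ with coverage exactly $\beta$ whose false coverage is strictly smaller than that of FC at every $\theta$ with $R(\theta)\ne R(\theta_0)$. Moreover, no region with coverage at least $\beta$ has a false coverage that is nowhere larger than that of $A^*$ and somewhere smaller.*

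For two parameters, (a) requires only that four of the predicted rates obey no exact affine relation. It then holds at all tested points. An example is vacuum oscillation observed at four distinct values of the ratio of distance to energy.

Case (b) concerns three-rate fits, like that of Ref. [1]. At an interior point where $\partial R/\partial\theta$ has full rank, the closure of $\Gamma$ contains the tangent plane of the surface $R(\Theta)$. The condition can then fail in only one way. The surface must lie on one side of that plane, and every ray from $R(\theta_0)$ into that side must meet it again, as happens for a sphere.

The proof uses a lemma of the complete-class type developed by Marden and by Brown and Marden [12]. Likelihood-ratio tests are known to be inadmissible in some other problems, such as multivariate analysis of variance [13]. What is added here is the geometric argument showing that this is the rule for curved models with bounded predictions. Boundedness matters, since a convex acceptance region cannot be improved against all mean vectors at once [14].

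Let $\rho=\max_M|v|$, and let $Q$ be the compact set of pairs $(e,r)$ with $e$ a unit vector of $E$ and $0\le r\le\rho$. Define

$$\kappa(r,t)=\frac{e^{rt}-1-rt}{r^2},\qquad\kappa(0,t)=\frac{t^2}{2}.$$

**Lemma.** *For every $\psi$, at least one of the following holds.*

*(i) Some $\psi'$ has the same coverage and satisfies $a_{\psi'}(v)<a_\psi(v)$ for all $0<|v|\le\rho$.*

*(ii) Almost everywhere, $\psi$ is the indicator of $\{F<0\}$, where*

$$F(x)=b_0+b\cdot x+\int_Q\kappa(r,e\cdot x)\,d\nu(e,r)\tag{8}$$

*with a finite measure $\nu\ge0$. The function $F$ is convex, real-analytic and not identically zero.*

*Proof.* Let $\mathcal H$ be the convex set of differences $h=\psi-\psi'$ with $0\le\psi'\le1$. Put

$$m(h)=\Big(\int h\,d\gamma,\ \int x\,h\,d\gamma\Big),\qquad u_h(e,r)=\int h\,\kappa(r,e\cdot x)\,d\gamma .$$

Since $0\le\kappa\le\frac12t^2e^{\rho|t|}$, the functions $u_h$ are continuous on $Q$ and bounded by a common constant $U$. If $m(h)=0$, then

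$$a_\psi(re)-a_{\psi'}(re)=r^2e^{-r^2/2}\,u_h(e,r).$$

Suppose (i) fails. Then no $h\in\mathcal H$ has both $m(h)=0$ and $u_h>0$ on $Q$. We claim that there are $b_0$, $b$ and $\nu\ge0$, not all zero, with

$$(b_0,b)\cdot m(h)+\int u_h\,d\nu\le0\qquad\text{for all }h\in\mathcal H.\tag{9}$$

If $0$ is not an interior point of $m(\mathcal H)$, a supporting hyperplane gives (9) with $\nu=0$.

Otherwise consider the convex set of pairs $(m(h),u)$, where $u$ is continuous on $Q$ and $u<u_h$. It does not contain $(0,0)$. It has interior points, because it contains $m(\mathcal H)\times\{u<-U\}$. The Hahn–Banach and Riesz theorems give a nonzero functional $(b_0,b,\nu)$ that is non-positive on it. Since $u$ can be lowered at will, $\nu\ge0$. Letting $u$ increase to $u_h$ gives (9).

Equation (9) says that $\psi$ minimizes $\int\psi F\,d\gamma$. Thus, almost everywhere, $\psi=1$ where $F<0$ and $\psi=0$ where $F>0$. Convexity and analyticity of $F$ follow from (8). At the origin, the value, gradient and Laplacian of $F$ are $b_0$, $b$ and $\nu(Q)$. Hence $F\not\equiv0$, and its zero set has measure zero. ∎

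*Proof of Result 3.* Suppose that the indicator of $A$ satisfies (ii). The closed convex set $A$ has the origin in its interior. By continuity, $F\le0$ on $A$ and $F\ge0$ outside it. Since $F$ is convex and negative somewhere, $A=\{F\le0\}$ and $\nabla F\ne0$ on the boundary. So the outward normal direction is unique at each boundary point.

At each boundary point some constraint in (7) is an equality, and its vector $v$ is nonzero because $c>0$. This $v$ is an outward normal. We conclude:

> (N) Every outward normal of $A$ is a positive multiple of some $v(\theta)$ whose constraint in (7) is attained on $A$.

Let $K$ be the convex hull of the vectors $2v/(c+|v|^2)$, $v\in M$. It contains $0$ and spans $E$, and $C$ is the union of the sets $tK$, $t>0$. By (7), $u\cdot x\le1$ for all $u\in K$ and $x\in A$. If $u$ is interior to $K$, then for some $\epsilon>0$

$$u\cdot x\le1-\epsilon|x|\qquad(x\in A).\tag{10}$$

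Hence $u\cdot x$ attains its maximum on $A$, and every nonzero interior point of $K$ is an outward normal. By (N), $\Gamma$ contains the whole interior of $C$.

In case (a) this is impossible. The cone $\Gamma$ is a continuously differentiable image of a set of dimension $k+1<d$, so it has measure zero in $E$.

In case (b) there remains the possibility $C=E$. Then $0$ is interior to $K$, and (10) with $u=0$ shows that $A$ is bounded. The Hessian of $F$ is

$$\int ee^T\exp(r\,e\cdot x)\,d\nu .$$

It is positive definite. Otherwise some direction would be orthogonal to $\nu$-almost every $e$, the function $F$ would be affine along that direction, and $A$ would be unbounded.

The analytic implicit function theorem, applied to $\nabla F(x)=\lambda u$ and $F(x)=0$ with $\lambda>0$, now shows that $h_A(u)=\max_{x\in A}u\cdot x$ is analytic for $u\ne0$. Therefore

$$G(\theta)=2h_A\big(v(\theta)\big)-|v(\theta)|^2-c$$

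is analytic on the open set $W$ of interior points of $\Theta$ with $v(\theta)\neq0$.

Since $A$ is compact, every unit vector is an outward normal. By (N), the locally Lipschitz map $\theta\mapsto v/|v|$ sends the zeros of $G$ onto the whole $k$-dimensional unit sphere. These zeros must then have positive measure in $\Theta$. Consequently $G$ vanishes identically on a connected component of $W$.

The closure of that component contains a point with $v=0$. If it did not, the component would be the entire interior of $\Theta$, whose closure contains $\theta_0$. But $G\to-c\neq0$ as $v\to0$, which is a contradiction.

Thus (i) holds for $A$, with some $\psi'$. Among all $\psi$ with $a_\psi(0)=\beta$ and $a_\psi\le a_{\psi'}$ on $M$, minimize

$$\int_\Theta a_\psi\big(v(\theta)\big)\,d\theta .$$

A minimizer exists by weak-* compactness. It cannot satisfy (i), so by the Lemma it is the indicator of a convex set $A^*$. Its false coverage is at most that of $\psi'$, and hence strictly below that of FC.

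Finally, suppose that a region with coverage at least $\beta$ improved on $A^*$. After multiplication by a constant to make its coverage $\beta$, it would satisfy the constraints above. Since $a_\psi$ is continuous, it would also lower the integral, which is impossible. ∎

In the solar fit the covariance matrix depends on the parameters. We treat this situation on a finite grid of true values, as is done in numerical analyses. Let $p_0$ be the density of $y$ at $\theta_0$, and $p_1,\dots,p_J$ the densities at the other grid points.

We assume that the densities are positive and real-analytic, and that $p_0$ is not a mixture of the others. Gaussians different from $p_0$, with arbitrary covariance matrices, satisfy this because distinct Gaussian densities are linearly independent [15].

We say that an acceptance region has a *corner* if, near some point, it is given by $f_1\le0$ and $f_2\le0$, where $f_1,f_2$ are analytic and vanish at that point with independent gradients. An FC region has a corner when exactly two grid points tie for the best fit at some data vector on its border, with independent gradients of their likelihood ratios. The same applies to a tie between two nondegenerate interior maxima of an analytic likelihood.

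**Result 4.** *Let $A$ have coverage $\beta$, false coverages $q_1,\dots,q_J$, and a corner. For weights $\pi_j\ge0$ with sum one, define*

$$A_\pi=\Big\{y:\sum_j\pi_jp_j(y)\le\lambda_\pi\,p_0(y)\Big\},\tag{11}$$

*where $\lambda_\pi$ is fixed by requiring coverage exactly $\beta$. Let $\pi^*$ minimize the convex function*

$$D(\pi)=\sum_j\pi_j\Big(q_j-\int_{A_\pi}p_j\,dy\Big).$$

*Then $\delta=D(\pi^*)>0$, and the false coverage of $A_{\pi^*}$ is at most $q_j-\delta$ for every $j$.*

*Proof.* The ratio $\sum_j\pi_jp_j/p_0$ is analytic and non-constant, so it has a continuous distribution. By the Neyman–Pearson lemma, $A_\pi$ is the unique region of coverage $\beta$, up to null sets, that minimizes the $\pi$-averaged false coverage. Thus

$$D(\pi)=\max_\psi\sum_j\pi_j\Big(q_j-\int\psi\,p_j\,dy\Big)\ge0,$$

where $\psi$ runs over randomized regions of coverage $\beta$.

The attainable vectors of false coverages form a compact convex set. The minimax theorem therefore gives a $\psi^*$ that gains at least $\delta$ at every $j$. Such a $\psi^*$ attains the maximum for $\pi^*$, so it is the indicator of $A_{\pi^*}$.

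If $\delta=0$, then $A$ also attains that maximum, and it equals $A_{\pi^*}$ up to a null set. Near the corner, use $f_1$ and $f_2$ as the first two analytic coordinates on a small cube. The nonzero analytic function

$$F=\sum_j\pi_j^*p_j-\lambda_{\pi^*}p_0$$

is non-positive on the quadrant $f_1,f_2\le0$ and non-negative outside it. Write $F=f_1^{\,m}\tilde F$, where $\tilde F$ is analytic and does not vanish identically on $f_1=0$. Then $\tilde F\ne0$ on a dense subset of that hyperplane.

At a point of this subset with $f_2<0$, the function $F$ changes sign with $f_1$, so $m$ is odd. But then $F$ also changes sign at such a point with $f_2>0$, where it must be non-negative on both sides. Hence $\delta>0$. ∎

The proofs give no universal lower bound on the gain, and we expect it to be small for nearly linear models. It can, however, be arbitrarily close to the largest possible value, $\beta$.

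To see this, take orthonormal vectors $e_0,\dots,e_N$ and a model with predictions $0$, $be_0$ and $ae_1,\dots,ae_N$, with $a,b>0$ fixed. This idealizes one distant solution together with many weak oscillation signals of different frequencies. It is in the spirit of Stein's example of a poor likelihood-ratio test [16]. The FC cut at the origin solves

$$\Phi\!\left(\frac{c+b^2}{2b}\right)\,\Phi\!\left(\frac{c+a^2}{2a}\right)^{N}=\beta ,$$

so $c\to\infty$ as $N\to\infty$. Each alternative shifts the argument of a single factor by a constant, and that factor still tends to one. The false coverage of FC thus tends to $\beta$ at *every* alternative.

The simulation-free region (3) with the single template $ze_0$ is $x\cdot e_0\le z$. It has coverage exactly $\beta$. Its false coverage is $\beta$ at each $ae_j$, and $\Phi(z-b)$ at $be_0$. In the limit it loses nowhere, and at the distant solution it gains almost $\beta$ when $b$ is large. Therefore the FC ordering admits no guarantee like Result 2.

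## 4. CONCLUSIONS

We have shown that the cut $S\le z^2$ on an averaged likelihood ratio gives allowed regions with guaranteed coverage, without synthetic data. For a constant covariance matrix and suitable weights, their false coverage exceeds that of any given exact construction by at most $\eta$, which is 0.16 at 90% CL and 0.035 at $5\sigma$.

With exact calibration, the regions of Results 3 and 4 are strictly better than those of Feldman and Cousins. They have the same coverage and a smaller expected area for every true value, so no region of parameter space has to be favoured at the expense of another.

These comparisons concern repeated experiments. For a particular data set the improved region need not lie inside the FC region or contain the best fit, and regions at different CL need not be nested. The continuum result requires a constant covariance matrix, while the general result is restricted to finitely many true values. We have not refitted the solar data, and the size of the gain in that fit remains to be calculated.
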